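\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\tv}[1]{\|#1\|_{\textnormal{\tiny TV}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\title[Sharp comparison of lazy walks and semigroups]{Sharp comparison of total variation between lazy walks and Markovian semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the total variation distance of a lazy Markov chain by that of its continuous time version at a slightly earlier time. For two copies of an arbitrary chain, we find the optimal comparison function. For reversible chains, we compare the distances to stationarity with an additive error that is Gaussian in the time shift, and this order is optimal. The first result sharpens the equivalence of cutoffs due to Chen and Saloff-Coste. The second improves the polynomial error of Hermon and Peres.
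\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Fix a stochastic matrix $K$ on a countable set $\Omega$. To remove periodicity, one may move the chain at the rings of a Poisson clock, or let it rest with probability $\delta\in(0,1)$ at each step. These choices give the continuous semigroup and the $\delta$-lazy walk,
\[
 H_t=e^{-t(I-K)},\qquad K_\delta=\delta I+(1-\delta)K.
\]
A third choice is the averaged chain $K^nA$, where $A=(I+K)/2$. Write $\tv{\mu-\nu}=\sup_{D\subset\Omega}\{\mu(D)-\nu(D)\}$. When $K$ is irreducible with stationary distribution $\pi$, set
\begin{gather*}
 d^{(c)}(\mu,t)=\tv{\mu H_t-\pi},\qquad d^{(\delta)}(\mu,n)=\tv{\mu K_\delta^n-\pi},\\
 d^{(a)}(\mu,n)=\tv{\mu K^nA-\pi}.
\end{gather*}
The mixing times $T^{(c)}(\epsilon)$ and $T^{(\delta)}(\epsilon)$ are the first times at which the corresponding distances are at most $\epsilon$. Here $\mu$ may be prescribed, or the distances may be maximized over $\mu$. A family of chains has a cutoff if, to first order, its mixing times do not depend on $\epsilon\in(0,1)$.

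Chen and Saloff-Coste \cite{CS13} considered families whose mixing times tend to infinity. They proved that the lazy walks have a cutoff exactly when the semigroups do, with cutoff times in the ratio $1-\delta$ and with the same windows. Chen and Kumagai \cite{CK18} let $\delta$ vary along the family and included the Hellinger distance. For the separation distance, cutoff can depend on $\delta$; see \cite{HP18}.

The proof in \cite{CS13} extracts subsequences, and it gives no explicit bound on $d^{(\delta)}$ in terms of $d^{(c)}$. The best such bound known to us is due to Hermon and Peres \cite[Proposition 1.5]{HP17} and requires reversibility. It says that, for finite reversible chains, integers $t\ge2$ and $2\le s\le e^t$,
\begin{equation}\label{eq-HP}
 d^{(1/2)}\big(\mu,t+\lceil s\sqrt t\rceil\big)\le d^{(c)}(\mu,t/2)+\frac{C\sqrt{\log s}}{s}.
\end{equation}
They obtained the same error when bounding the averaged chain by the lazy walk, and thereby solved Open Problem 4.17 of Aldous and Fill \cite{AF}.

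We give sharp comparisons both without and with reversibility. For $u>0$, let
\begin{equation}\label{eq-theta}
 \vartheta(u)=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}e^{-(2j+1)^2u/2}.
\end{equation}
This is the probability that a standard Brownian motion started at $0$ stays in $(-\pi/2,\pi/2)$ up to time $u$. Define
\[
 \Psi_\delta(x)=\vartheta\big(\delta\,\vartheta^{-1}(x)\big),\quad 0<x<1,
\]
with $\Psi_\delta(0)=0$ and $\Psi_\delta(x)=1$ for $x\ge1$. Then $\Psi_\delta$ is an increasing homeomorphism of $[0,1]$. Since $e^{-u/2}\le\vartheta(u)\le\frac4\pi e^{-u/2}$, it satisfies $x\le\Psi_\delta(x)\le\frac4\pi x^\delta$ on $[0,1]$.

\begin{thm}\label{t-main}
There is an absolute constant $C$ such that the following holds. Let $K$ be any stochastic matrix, let $\mu,\nu$ be probabilities on $\Omega$, and let $\delta\in(0,1)$ and $s,t>0$. If $n$ is an integer with $(1-\delta)n\ge t+s\sqrt t$, then
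\[
 \tv{\mu K_\delta^n-\nu K_\delta^n}\le\Psi_\delta\big(\tv{\mu H_t-\nu H_t}+\eta\big)+\eta,\qquad \eta=C\left(\frac1s+\frac1{\sqrt{\delta t}}\right).
\]
The function $\Psi_\delta$ is optimal at every point: for all $\delta,x\in(0,1)$, there is a sequence of finite irreducible chains and of parameters along which $\eta\ra0$, $\tv{\mu H_t-\nu H_t}\ra x$ and $\tv{\mu K_\delta^n-\nu K_\delta^n}\ra\Psi_\delta(x)$.
\end{thm}

The choice $\nu=\pi$ gives an inequality between the mixing times of a single chain, from which the equivalence of cutoffs in \cite{CS13} follows; see Corollary \ref{c-mix}. The exponent $\delta$ remains optimal for $\nu=\pi$. In particular, (\ref{eq-HP}) is false without reversibility. With reversibility, much more than (\ref{eq-HP}) is true.

\begin{thm}\label{t-main2}
There are absolute constants $C,c>0$ such that the following holds. Let $K$ be irreducible and reversible with respect to the probability $\pi$. Then, for every initial distribution $\mu$, every $\delta\in(0,1)$, every integer $n\ge1$ and every real $0<m\le n$,
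\begin{align}
 d^{(\delta)}(\mu,n)&\le d^{(c)}\big(\mu,(1-\delta)(n-m)\big)+C\left(e^{-cm^2/n}+e^{-c\delta n}\right),\label{eq-lazy}\\
 d^{(a)}(\mu,n)&\le d^{(c)}(\mu,n-m)+C\left(e^{-cm^2/n}+\frac1m\right).\label{eq-ave}
\end{align}
\end{thm}

For $\delta=1/2$, this replaces the error $s^{-1}\sqrt{\log s}$ in (\ref{eq-HP}) by $e^{-cs^2}$ in the range $s\le\sqrt t$. Each of the four error terms in Theorem \ref{t-main2} is needed and has the right order, up to the values of $C$ and $c$; see Section \ref{s-ex}. For the averaged chain with $m=n^{1/2+\alpha}$, the results of \cite{HP17} place the error between $n^{-1/2-\alpha}$ and roughly $n^{-\alpha}$. By (\ref{eq-ave}), the lower bound is the truth.

One question is left open. For non-reversible chains and $\nu=\pi$, we determine the best comparison function only up to a factor $2^{1-\delta}$ as $x\ra0$; see Remark \ref{r-pi}. We also make no claim that the rate $\eta$ or the constant $c$ is optimal.

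The article has four more sections. Section \ref{s-pre} collects standard estimates. Section \ref{s-gen} treats general chains. It starts from the reduction to Gaussian convolutions used in \cite{CS13} and applies Kolmogorov's comparison method \cite{K39}. Section \ref{s-rev} treats reversible chains. As in \cite{HP17}, we isolate the part of the law that is dominated by $\pi$ and work in $L^2(\pi)$. The new ingredient is that the operator which undoes the Poisson averaging preserves positivity, up to an exponentially small error. Section \ref{s-ex} shows that the bounds are sharp.

\section{Preliminaries on total variation}\label{s-pre}

We write $\gamma_u$ for the centered normal density of variance $u$, and $\xi_t$ for a Poisson variable of mean $t$. Applying a stochastic matrix never increases total variation, so all distances in Section \ref{s-intro} are non-increasing in time. We use the Chernoff bounds
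\begin{equation}\label{eq-tail}
 \bP(X\le\bE X-x)\le e^{-x^2/(2\bE X)},\qquad\bP(X\ge\bE X+x)\le e^{-x^2/(2(\bE X+x))},
\end{equation}
which hold for $x>0$ when $X$ is binomial or Poisson.

The next lemma is the discretized normal approximation for sums of independent indicators \cite[Theorem 7.1]{CGS11}. The Poisson case follows by passing to the limit.

\begin{lem}\label{l-normal}
There is an absolute constant $C_0$ with the following property. Let $X$ be binomial or Poisson with variance $v>0$. If $f:\mathbb{R}\ra[-1,1]$ is constant on each interval $(i-\frac12,i+\frac12]$, $i\in\mathbb{Z}$, then
\[
 |\bE f(X)-f*\gamma_v(\bE X)|\le C_0/\sqrt v.
\]
\end{lem}

The converse direction to our theorems is elementary and well known; see \cite[(3.1)]{CS13} and \cite[Proposition 1.8]{HP17}.

\begin{lem}\label{l-easy}
For every integer $n\ge0$ and every $m>0$,
\[
 d^{(c)}\big(\mu,(1-\delta)(n+m)\big)\le d^{(\delta)}(\mu,n)+e^{-m^2/(2(n+m))}.
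\]
\end{lem}
\begin{proof}
We have $H_{(1-\delta)u}=\sum_i\bP(\xi_u=i)K_\delta^i$. Take $u=n+m$ and bound $\bP(\xi_u<n)$ by (\ref{eq-tail}).
\end{proof}

Norms $\|\cdot\|_p$ and inner products of functions on $\Omega$ are taken with respect to $\pi$. For a real function $f\in L^1(\pi)$, set $\omega(f)=\pi(f\wedge1)$. Then $\tv{\mu-\pi}=1-\omega(\mu/\pi)$. The functional $\omega$ is non-decreasing, and
\begin{equation}\label{eq-omega}
 |\omega(f)-\omega(g)|\le\|f-g\|_1\le\|f-g\|_2,\qquad\omega(Pf)\ge\omega(f)
\end{equation}
for every stochastic matrix $P$ with $\pi P=\pi$. The last inequality holds because $(Pf)\wedge1\ge P(f\wedge1)$.

If $K$ is reversible, then it is self-adjoint on $L^2(\pi)$ with spectrum in $[-1,1]$, and the density of $\mu K^i$ is $K^i(\mu/\pi)$. The spectral theorem gives
\begin{equation}\label{eq-smooth}
 \|K^j(I-K^2)\|_{2\ra2}\le\max_{0\le x\le1}x^{j/2}(1-x)\le\frac{2}{j+2}.
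\end{equation}

\section{Comparisons for general chains}\label{s-gen}

\subsection{Distances}

The inequality in Theorem \ref{t-main} comes from the following statement about the heat equation on the line, which is proved in Section \ref{ss-proofs1}.

\begin{prop}\label{p-heat}
Let $f:\mathbb{R}\ra[-1,1]$ be piecewise continuous. For $t,y>0$ and $\delta\in(0,1)$,
\[
 \|f*\gamma_t\|_\infty\le y\quad\Longrightarrow\quad\|f*\gamma_{\delta t}\|_\infty\le\Psi_\delta(y).
\]
\end{prop}

\begin{proof}[Proof of the inequality in Theorem \ref{t-main}]
We may assume $s\ge1$ and $\delta t\ge1$, since otherwise $\eta\ge1$. Replacing $s$ by $s\wedge\sqrt t$ increases $1/s$ by at most $1/\sqrt t$, so we may also assume $s\le\sqrt t$. By monotonicity, it is enough to treat the least admissible $n$. Then $t'=(1-\delta)n$ satisfies $t+s\sqrt t\le t'\le3t$.

Put $\Delta=\tv{\mu H_t-\nu H_t}$ and fix $D\subset\Omega$. Let $f$ be equal to $\mu K^i(D)-\nu K^i(D)$ on $(i-\frac12,i+\frac12]$ for $i\ge0$, and to $0$ elsewhere. For every integer $j\ge0$,
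\[
 |\bE f(\xi_t+j)|=|\mu H_tK^j(D)-\nu H_tK^j(D)|\le\Delta.
\]
The function $f*\gamma_t$ has Lipschitz constant at most $1/\sqrt t$. Lemma \ref{l-normal}, applied to the integer translates of $f$, therefore gives
\begin{equation}\label{eq-half}
 |f*\gamma_t(x)|\le\Delta+(C_0+1)/\sqrt t,\quad\forall x\ge t.
\end{equation}

Let $\chi$ be $0$ on $(-\infty,t]$, $1$ on $[t+s\sqrt t,\infty)$, and linear in between. Its Lipschitz constant is $1/(s\sqrt t)$, so
\begin{equation}\label{eq-comm}
 |(\chi f)*\gamma_v(x)-\chi(x)\,f*\gamma_v(x)|\le\frac{\sqrt v}{s\sqrt t},\quad\forall x\in\mathbb{R},\ v>0.
\end{equation}
By (\ref{eq-half}) and (\ref{eq-comm}), $\|(\chi f)*\gamma_t\|_\infty\le y$, where $y=\Delta+(C_0+1)/\sqrt t+1/s$. Since $t'\ge t$, Proposition \ref{p-heat} yields
\[
 \|(\chi f)*\gamma_{\delta t'}\|_\infty\le\|(\chi f)*\gamma_{\delta t}\|_\infty\le\Psi_\delta(y).
\]
As $\chi(t')=1$, another use of (\ref{eq-comm}) shows that $|f*\gamma_{\delta t'}(t')|\le\Psi_\delta(y)+\sqrt3/s$.

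Finally, $\mu K_\delta^n(D)-\nu K_\delta^n(D)=\bE f(X)$, where $X$ is binomial with parameters $n$ and $1-\delta$. This variable has mean $t'$ and variance $\delta t'$. By Lemma \ref{l-normal},
\[
 \mu K_\delta^n(D)-\nu K_\delta^n(D)\le\Psi_\delta(y)+\frac{\sqrt3}{s}+\frac{C_0}{\sqrt{\delta t}}.
\]
Taking the supremum over $D$ completes the proof.
\end{proof}

\subsection{Mixing times and cutoffs}

\begin{cor}\label{c-mix}
Let $\delta\in(0,1)$ and $0<\epsilon<\epsilon'<1$. There is a constant $C=C(\delta,\epsilon,\epsilon')$ such that the following hold for every irreducible and positive recurrent chain.
\begin{itemize}
\item[(1)] $T^{(c)}(\epsilon')\le(1-\delta)T^{(\delta)}(\epsilon)+C\big(1+\sqrt{T^{(\delta)}(\epsilon)}\big)$.
\item[(2)] If $\epsilon'>\Psi_\delta(\epsilon)$, then $(1-\delta)T^{(\delta)}(\epsilon')\le T^{(c)}(\epsilon)+C\big(1+\sqrt{T^{(c)}(\epsilon)}\big)$.
\end{itemize}
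\end{cor}
\begin{proof}
For (1), use Lemma \ref{l-easy} with $n=T^{(\delta)}(\epsilon)$ and $m$ a large multiple of $1+\sqrt n$. For (2), choose $\eta_0>0$ with $\Psi_\delta(\epsilon+\eta_0)+\eta_0\le\epsilon'$. Apply Theorem \ref{t-main} with $\nu=\pi$ and $t=T^{(c)}(\epsilon)+s^2/\delta$, where $s$ is a constant so large that $\eta\le\eta_0$.
\end{proof}

\begin{rem}
Since $\Psi_\delta$ is a homeomorphism of $[0,1]$, every $\epsilon$ has an admissible $\epsilon'$ in (2), and every $\epsilon'$ has an admissible $\epsilon$. Hence, along a family with $t_n\ra\infty$, we have $T_n^{(c)}(\epsilon)\sim t_n$ for all $\epsilon$ if and only if $(1-\delta)T_n^{(\delta)}(\epsilon)\sim t_n$ for all $\epsilon$. This is \cite[Theorem 1.1]{CS13}. In the same way, any window of order at least $\sqrt{t_n}$ passes from one family to the other. No smaller window can occur \cite[Theorem 3.4]{CS13}, so \cite[Theorem 1.2]{CS13} follows as well.
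\end{rem}

\subsection{Proofs}\label{ss-proofs1}

For a bounded, piecewise continuous function $w$ of a given period, let $S(w)$ be its number of sign changes over one period, counted cyclically. We use the classical fact that the heat flow on a circle creates no sign changes \cite{P33}:
\begin{equation}\label{eq-vd}
 S(w*\gamma_u)\le S(w),\quad\forall u>0.
\end{equation}
Let $\sigma(x)=1$ if $\cos x\ge0$ and $\sigma(x)=-1$ otherwise. The function $\sigma*\gamma_u$ is even, and the Fourier series of $\sigma$ shows that $\sigma*\gamma_u(j\pi)=(-1)^j\vartheta(u)$ for $j\in\mathbb{Z}$. We compare $f$ with $\sigma$ by counting zeros, as Kolmogorov \cite{K39} did for the norms of derivatives.

\begin{proof}[Proof of Proposition \ref{p-heat}]
There is nothing to prove if $y\ge1$. Otherwise, put $u=\vartheta^{-1}(y)$ and $v=\delta u$. After a change of scale, the hypothesis becomes $\|f*\gamma_u\|_\infty\le\vartheta(u)$, and the claim becomes $\|f*\gamma_v\|_\infty\le\vartheta(v)$. Suppose that the claim fails. After a translation and a change of sign, there is $\theta\in(0,1)$ with $\theta f*\gamma_v(0)>\vartheta(v)$.

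We first make $f$ periodic. For an integer $q\ge1$, put $\chi(x)=1-|x|/(\pi q)$ on $[-\pi q,\pi q]$. Let $g$ be the $2\pi q$-periodic function that equals $\theta\chi f$ on this interval. For $|x|\le\pi q$ and $x'\in\mathbb{R}$, we have
\[
 |g(x')-\theta\chi(x)f(x')|\le\frac{|x'-x|}{\pi q}.
\]
For $|x'|\le\pi q$ this is the Lipschitz bound for $\chi$. For $|x'|>\pi q$ it follows from $|g(x')|\le(|x'|-\pi q)/(\pi q)$ and $\chi(x)=(\pi q-|x|)/(\pi q)$. Consequently, when $q$ is large, $\|g*\gamma_u\|_\infty<\vartheta(u)$ and $g*\gamma_v(0)>\vartheta(v)$. Multiplying $g$ by a constant in $(0,1)$ and translating it, we arrange that
\[
 \|g\|_\infty\le\theta,\qquad\|g*\gamma_u\|_\infty<\vartheta(u),\qquad\max g*\gamma_v=g*\gamma_v(0)=\vartheta(v).
\]

Set $w=\sigma-g$ and $w_v=w*\gamma_v$, and count sign changes over the period $2\pi q$. The function $w_v*\gamma_{u-v}=w*\gamma_u$ has sign $(-1)^j$ at $j\pi$. By (\ref{eq-vd}), $S(w_v)\ge2q$. Moreover, $w_v$ is real analytic and $w_v(0)=w_v'(0)=0$. Hence $w_v(x)\sim bx^l$ as $x\ra0$, for some $b\ne0$ and $l\ge2$.

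Let $h=1$ if $l$ is even and $h(x)=\sin(x/q)$ if $l$ is odd. In both cases $h*\gamma_v$ is a positive multiple of $h$. If $\epsilon$ is small and has the sign of $b$, then $w_v-\epsilon h*\gamma_v$ keeps the sign changes of $w_v$ and gains two more near $0$. Thus
\[
 S\big((w-\epsilon h)*\gamma_v\big)\ge2q+2.
\]
But $w-\epsilon h$ has the sign of $\sigma$ everywhere when $|\epsilon|<1-\theta$, so $S(w-\epsilon h)=2q$. This contradicts (\ref{eq-vd}).
\end{proof}

\section{Comparisons for reversible chains}\label{s-rev}

In this section, $K$ is irreducible and reversible with respect to $\pi$. We fix $\mu$ and write $\rho_i=K^i(\mu/\pi)$.

\subsection{Lazy walks and averaged chains}

Both parts of Theorem \ref{t-main2} follow from the next proposition. In it, the polynomial $W$ serves to damp the negative spectrum.

\begin{prop}\label{p-rev}
There is an absolute constant $C_1$ such that the following holds. Let $W$ be a polynomial with nonnegative coefficients and $W(1)=1$. Let $t\ge0$, and let $k\ge1$ and $i\ge t+C_1(\sqrt{kt}+k)$ be integers. Then
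\[
 \tv{\mu K^iW(K)-\pi}\le d^{(c)}(\mu,t)+22e^{-k}+e^k\max_{-1\le\lambda\le0}|W(\lambda)|.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t-main2}]
Fix $c_1>0$ with $C_1(\sqrt{c_1}+c_1)+3c_1\le1/4$. Since $m\le n$,
\begin{equation}\label{eq-room}
 C_1(\sqrt{kt}+k)+3k\le m/4\quad\text{whenever }t\le n\text{ and }k\le c_1m^2/n.
\end{equation}

We begin with (\ref{eq-lazy}). If $\delta>1/2$, then $K_\delta$ is the $\frac12$-lazy walk of $K_{2\delta-1}$, whose semigroup at time $u$ is $H_{2(1-\delta)u}$. It therefore suffices to treat $\delta\le1/2$. Put
\[
 t=(1-\delta)(n-m)\le(1-\delta)n-m/2,\qquad k=\big\lfloor c_1\min\{m^2/n,\delta n\}\big\rfloor.
\]
We may assume $k\ge1$, as (\ref{eq-lazy}) is trivial otherwise for suitable $C$ and $c$.

Since $K_\delta=(1-2\delta)K+2\delta A$, the lazy walk can be run as follows. Mark each of the $n$ steps independently with probability $2\delta$. Move according to $K$ at each unmarked step, and move with probability $1/2$ at each marked step. Let $M$ be the number of marks and $X$ the number of moves. When $M\ge3k$, let $X'$ be the number of moves made outside the first $3k$ marked steps. Given the marks and $X'$, the difference $X-X'$ is binomial with parameters $3k$ and $1/2$. Hence
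\[
 K_\delta^n=\bE\big[K^{X'}A^{3k};G\big]+\bE\big[K^X;G^c\big],\quad G=\big\{M\ge3k,\ X'\ge t+C_1(\sqrt{kt}+k)\big\}.
\]
By (\ref{eq-room}), $G$ occurs if $M\ge\delta n$ and $X\ge(1-\delta)n-m/4$. By (\ref{eq-tail}),
\[
 \bP(G^c)\le e^{-\delta n/4}+e^{-m^2/(32n)}.
\]
On $G$, apply Proposition \ref{p-rev} with $W(\lambda)=((1+\lambda)/2)^{3k}$. Since $e^k8^{-k}\le e^{-k}$, we get
\[
 d^{(\delta)}(\mu,n)\le d^{(c)}(\mu,t)+23e^{-k}+\bP(G^c),
\]
which proves (\ref{eq-lazy}).

For (\ref{eq-ave}), we first show that, for integers $b\ge0$ and $j\ge1$,
\begin{equation}\label{eq-twice}
 d^{(a)}(\mu,b+j+2)\le\tv{\mu K^bA^2-\pi}+1/j.
\end{equation}
Let $(w_0,w_1,w_2)=(\frac14,\frac12,\frac14)$, $\bar\rho=A^2\rho_b$ and $z_q=w_q\rho_{b+q}/(\bar\rho\vee1)$ for $q=0,1,2$. Then $z=z_0+z_1+z_2$ equals $\bar\rho\wedge1$, and $K^{j+2-q}z_q\le w_q\rho_{b+j+2}$. It follows that
\[
 A\rho_{b+j+2}\ge\sum_{q=0}^2AK^{j+2-q}z_q=AK^{j+1}z+\tfrac12K^j(I-K^2)(z_2-Kz_0).
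\]
Here $|z_2-Kz_0|\le1$ and $\omega(AK^{j+1}z)=\pi(z)=\omega(\bar\rho)$. Thus (\ref{eq-omega}) and (\ref{eq-smooth}) give (\ref{eq-twice}).

Now put $t=n-m$, $j=\lfloor m/4\rfloor$ and $k=\lfloor\min\{c_1m^2/n,\log m\}\rfloor$. We may assume $m\ge8$ and $k\ge1$. Then $j\ge m/8$, and $i=n-2j-2$ is at least $t+m/4$. The polynomial $W(\lambda)=\lambda^j(1+\lambda)^2/4$ is bounded by $j^{-2}$ in absolute value on $[-1,0]$. By (\ref{eq-room}), Proposition \ref{p-rev} and (\ref{eq-twice}) with $b=i+j$,
\[
 d^{(a)}(\mu,n)\le d^{(c)}(\mu,t)+22e^{-k}+\frac{m}{j^2}+\frac1j.
\]
Since $e^{-k}\le e\,(e^{-c_1m^2/n}+1/m)$, this proves (\ref{eq-ave}).
\end{proof}

\begin{cor}
There is an absolute constant $C$ such that, for reversible chains, $\delta,\epsilon\in(0,1)$ and $0<\eta\le1/2$,
\[
 T^{(\delta)}(\epsilon+\eta)\le\frac{T^{(c)}(\epsilon)}{1-\delta}+C\left(\sqrt{\frac{T^{(c)}(\epsilon)}{1-\delta}\log\frac1\eta}+\frac1\delta\log\frac1\eta\right).
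\]
\end{cor}
\begin{proof}
Apply (\ref{eq-lazy}) with $m$ a large multiple of the expression in parentheses and $n=\lceil m+T^{(c)}(\epsilon)/(1-\delta)\rceil$.
\end{proof}

\subsection{Undoing the Poisson average}

Given $t$ and $k$ as in Proposition \ref{p-rev}, set
\[
 \tau=\lceil\max\{t,10^8k\}\rceil,\qquad r=\lceil\sqrt{k\tau}\rceil,\qquad a=k/r.
\]
The numerical constants in this section are chosen only for convenience. We have
\begin{equation}\label{eq-par}
 ar=k,\qquad a^2\tau\le k,\qquad a\le10^{-4},\qquad r\le\tau/5000.
\end{equation}
Let
\[
 \kappa(\lambda)=\lambda^{\tau+2100r}e^{\tau(1-\lambda)},
\]
so that $\kappa(K)H_\tau=K^{\tau+2100r}$ and $0\le\kappa\le1$ on $[0,1]$. For $f\in L^2(\pi)$, write $f_-=\max\{-f,0\}$ and $\cN(f)=\|f_-\|_2$. The following lemma, proved in Section \ref{ss-proofs2}, replaces $\kappa(K)$ by an operator that nearly preserves positivity.

\begin{lem}\label{l-phi}
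There is a continuous real function $\varphi$ on $[-1,1]$ with the following properties.
\begin{itemize}
\item[(1)] $|\varphi-\kappa|\le e^{-2k}$ on $[1-2a,1]$, and $|\varphi|\le e^{-2k}$ on $[-1,1-2a]$.
\item[(2)] $\cN(\varphi(K)g)\le e^{-2k}\|g\|_2$ for every nonnegative $g\in L^2(\pi)$.
\end{itemize}
\end{lem}

The densities $\rho_i$ need not be bounded in $L^2(\pi)$, so they must be truncated before the lemma is used.

\begin{proof}[Proof of Proposition \ref{p-rev}]
Put $p_i=\bP(\xi_\tau=i)$ and define
\[
 \Lambda=\{\rho_{\tau+4r}>e^{2k}\},\qquad Y=\rho_{\tau+4r}\mathbf{1}_{\Lambda^c},\qquad B(\lambda)=\sum_{i\ge\tau-3r}p_i\lambda^{i-\tau+3r}.
\]
Then $\|\mathbf{1}_\Lambda\|_2\le e^{-k}$, $\|Y\|_2\le e^k$ and $|B|\le1$ on $[-1,1]$. The function $V=B(K)Y$ is nonnegative, and $\|V\|_2\le e^k$.

\emph{Step 1.} We show that
\begin{equation}\label{eq-step1}
 \omega(V)\ge1-d^{(c)}(\mu,t)-16e^{-k}.
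\end{equation}
Let $\bar\rho=\sum_ip_i\rho_i$, so that $\omega(\bar\rho)=1-d^{(c)}(\mu,\tau)\ge1-d^{(c)}(\mu,t)$. Set
\[
 y_i=\frac{\rho_i}{\bar\rho\vee1},\qquad z=\sum_{|i-\tau|\le3r}p_iy_i.
\]
Since $\sum_ip_iy_i=\bar\rho\wedge1$, we have $0\le z\le1$. Since $\pi(y_i)\le1$, the bounds (\ref{eq-tail}) give
\[
 \pi(z)\ge\omega(\bar\rho)-\bP(|\xi_\tau-\tau|>3r)\ge\omega(\bar\rho)-2e^{-k}.
\]
For $|i-\tau|\le3r$, the inequality $K^{\tau+4r-i}y_i\le\rho_{\tau+4r}$ implies
\[
 K^{\tau+4r-i}y_i\le Y+\mathbf{1}_\Lambda K^{\tau+4r-i}y_i.
\]
Apply $p_iK^{i-\tau+3r}$ to both sides and sum over these $i$. We obtain $K^{7r}z\le V+U$, where $U\ge0$ and, by reversibility,
\[
 \pi(U)=\sum_{|i-\tau|\le3r}p_i\langle y_i,K^{\tau+4r-i}\mathbf{1}_\Lambda\rangle\le\langle z,g^*\rangle\le\|g^*\|_2,\qquad g^*=\max_{r\le j\le7r}K^j\mathbf{1}_\Lambda.
\]
Telescoping separately along even and odd times gives
\[
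 g^*\le K^r\mathbf{1}_\Lambda+K^{r+1}\mathbf{1}_\Lambda+\sum_{j=r}^{7r-2}|K^j(I-K^2)\mathbf{1}_\Lambda|.
\]
By (\ref{eq-smooth}), $\|g^*\|_2\le14e^{-k}$. Since $\omega(V)\ge\omega(K^{7r}z)-\pi(U)=\pi(z)-\pi(U)$, this proves (\ref{eq-step1}).

\emph{Step 2.} Let $\Phi=\varphi(K)$, with $\varphi$ as in Lemma \ref{l-phi}. We show that
\begin{equation}\label{eq-step2}
 \omega(\Phi V)\ge\omega(V)-4e^{-k}.
\end{equation}
Put $Z=V\wedge1$. We have $\Phi1=\varphi(1)$, $\pi(\Phi Z)=\varphi(1)\pi(Z)$ and $|\varphi(1)-1|\le e^{-2k}$. Write
\[
 1-\Phi Z=1-\varphi(1)+\Phi(1-Z).
\]
Lemma \ref{l-phi}(2), applied to $1-Z$, gives $\cN(1-\Phi Z)\le2e^{-2k}$. Therefore
\[
 \omega(\Phi Z)=\pi(\Phi Z)-\pi\big((1-\Phi Z)_-\big)\ge\omega(V)-3e^{-2k}.
\]
Applied to $V-Z$, the same lemma gives $\cN(\Phi V-\Phi Z)\le e^{-k}$. Hence $\omega(\Phi V)\ge\omega(\Phi Z)-e^{-k}$, and (\ref{eq-step2}) follows.

\emph{Step 3.} We estimate $R(\lambda)=\varphi(\lambda)B(\lambda)-\lambda^{2103r}$. For $1-2a\le\lambda\le1$,
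\[
 \lambda^{2103r}=\kappa(\lambda)\sum_{i\ge0}p_i\lambda^{i-\tau+3r}.
\]
The terms of this sum that are missing from $B(\lambda)$ have negative exponents. Their total is thus at most
\[
 \sum_{i\ge0}p_i(1-2a)^{i-\tau+3r}=(1-2a)^{3r-\tau}e^{-2a\tau}\le e^{-6ar+4a^2\tau}\le e^{-2k}.
\]
With Lemma \ref{l-phi}(1), this gives $|R|\le2e^{-2k}$ on $[1-2a,1]$. The same bound holds on $[0,1-2a]$, where both terms of $R$ are at most $e^{-2k}$ in absolute value. On $[-1,0]$ we have $|R|\le e^{-2k}+1$. Put $\beta=\max_{[-1,0]}|W|$. Since $|W|\le1$ on $[-1,1]$, we conclude that
\[
 \|W(K)R(K)Y\|_2\le(2e^{-2k}+\beta)e^k.
\]
The matrix $W(K)$ is stochastic and preserves $\pi$, and $Y\le\rho_{\tau+4r}$. By (\ref{eq-omega}),
\begin{align*}
 \omega\big(W(K)\rho_{\tau+2107r}\big)&\ge\omega\big(W(K)K^{2103r}Y\big)\\
 &\ge\omega\big(W(K)\Phi V\big)-2e^{-k}-\beta e^k\ge\omega(\Phi V)-2e^{-k}-\beta e^k.
\end{align*}
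Together with (\ref{eq-step1}) and (\ref{eq-step2}), this is the required bound for $i=\tau+2107r$, and hence for all larger $i$. Finally, $\tau+2107r\le t+C_1(\sqrt{kt}+k)$ for an absolute constant $C_1$.
\end{proof}

\subsection{Proofs}\label{ss-proofs2}

It remains to prove Lemma \ref{l-phi}. Write $L=I-K$. The functional $\cN$ is subadditive and positively homogeneous, and $\cN(f)\le\|f\|_2$. The first lemma rests on a discrete form of Barta's inequality \cite{B37}.

\begin{lem}\label{l-barta}
Let $0<a<1$ and let $g\in L^2(\pi)$ be nonnegative. Then
\[
 \cN\big(H_u(aI-L)g\big)\le e^{-au}\cN\big((aI-L)g\big),\quad\forall u\ge0.
\]
\end{lem}
\begin{proof}
Put $g_u=H_ug\ge0$, $v_u=(aI-L)g_u=Kg_u-(1-a)g_u$ and $w=(v_u)_-$. On the set $D=\{w>0\}$, we have $0\le Kg_u<(1-a)g_u$, and in particular $g_u>0$. For $x,y\in D$,
\[
 2w(x)w(y)\le w(x)^2\frac{g_u(y)}{g_u(x)}+w(y)^2\frac{g_u(x)}{g_u(y)}.
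\]
Sum this against the symmetric weights $\pi(x)K(x,y)$ to get
\[
 \langle w,Kw\rangle\le\sum_{x\in D}\pi(x)w(x)^2\frac{Kg_u(x)}{g_u(x)}\le(1-a)\|w\|_2^2.
\]
The map $f\mapsto\cN(f)^2$ is continuously differentiable on $L^2(\pi)$ with gradient $-2f_-$. Since $\partial_uv_u=-Lv_u$ and $-v_u\le w$,
\[
 \frac12\frac{d}{du}\cN(v_u)^2=\langle w,v_u\rangle-\langle w,Kv_u\rangle\le-\|w\|_2^2+\langle w,Kw\rangle\le-a\,\cN(v_u)^2.
\]
Integrating this inequality proves the lemma.
\end{proof}

Micchelli and Willoughby \cite{MW79} showed that a function of a symmetric nonnegative matrix is nonnegative when sufficiently many of its derivatives are, the number depending on the dimension. The next lemma can be viewed as an approximate version that does not involve the dimension.

\begin{lem}\label{l-pos}
Let $0<a<1$ and let $0\le j\le l$ be integers. For every nonnegative $g\in L^2(\pi)$,
\[
 \cN\big(H_{l/a}(I-L/a)^jg\big)\le2^{5j-l}\|g\|_2.
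\]
\end{lem}
\begin{proof}
Put $P=H_{1/a}$ and $Q=P(I-L/a)$. Both are contractions of $L^2(\pi)$, because $|1-x|e^{-x}\le1$ for $x\ge0$. Set $e_j(i)=\cN(P^iQ^jg)$. Then $e_0(i)=0$ and $e_j(0)\le\|g\|_2$.

For $j\ge1$, write $P^iQ^{j-1}g=h-b$, where $h$ and $b$ are its positive and negative parts. Thus $\|b\|_2=e_{j-1}(i)$. Lemma \ref{l-barta}, applied to the nonnegative function $Ph$ with $u=1/a$, gives $\cN(PQh)\le e^{-1}\cN(Qh)$. Since $Qh=P^iQ^jg+Qb$ and $P^{i+1}Q^jg=PQh-PQb$, we obtain
\[
 e_j(i+1)\le e^{-1}\big(e_j(i)+\|b\|_2\big)+\|b\|_2\le e^{-1}e_j(i)+2e_{j-1}(i).
\]
As $e^{-1}+2/16<1/2$, induction on $i$ shows that $e_j(i)\le16^j2^{-i}\|g\|_2$ for all $i,j\ge0$. The lemma is the case $i=l-j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-phi}]
Put $N=\tau+2100r$, $\tau'=\tau+2020r$, $l=2020k$ and $J=400k$. By (\ref{eq-par}), $\tau'\le N\le2\tau$. In the variable $\zeta$ defined by $\lambda=1-a+a\zeta$, we have
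\[
 \kappa(\lambda)=e^{-l(1-\zeta)}F(\zeta),\qquad F(\zeta)=(1-a+a\zeta)^Ne^{a\tau'(1-\zeta)}=\sum_{j\ge0}c_j\zeta^j.
\]
We define
\[
 \varphi(\lambda)=e^{-l(1-\zeta)}\sum_{j=0}^Jc_j\zeta^j,\quad\text{so that}\quad\varphi(K)=\sum_{j=0}^Jc_jH_{l/a}(I-L/a)^j.
\]

First, we show that $c_0,\dots,c_J$ are positive. The function $F$ satisfies
\[
 (1-a+a\zeta)F'(\zeta)=(80k+a^2\tau'-a^2\tau'\zeta)F(\zeta).
\]
With $c_{-1}=0$, comparing coefficients gives
\[
 (1-a)(j+1)c_{j+1}=(80k+a^2\tau'-aj)c_j-a^2\tau'c_{j-1}.
\]
Suppose that $j<J$, $c_j>0$ and $c_{j-1}\le10c_j$, as is the case for $j=0$. Since $aj\le k$ and $a^2\tau'\le2k$, the right side is at least $59kc_j$. Thus $c_{j+1}\ge59kc_j/J\ge c_j/10$, and the induction continues.

Next, we bound the remaining coefficients. On $|\zeta|=3$, the number $x=a(1-\zeta)$ satisfies $|x|\le4a\le1/2$, and hence $|\log(1-x)+x|\le|x|^2$. Therefore
\[
 \log|F(\zeta)|\le(N-\tau')|x|+N|x|^2\le320k+32k.
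\]
By Cauchy's estimates,
\[
 \sum_{j>J}|c_j|\le e^{352k}3^{-400k}\le e^{-2k}.
\]
Since $F(1)=1$, it also follows that $\sum_{j\le J}c_j\le2$.

The interval $1-2a\le\lambda\le1$ corresponds to $-1\le\zeta\le1$, where the last display gives $|\varphi-\kappa|\le e^{-2k}$. For $\zeta\le-1$,
\[
 |\varphi(\lambda)|\le2e^{-l(1+|\zeta|)}|\zeta|^J\le2e^{-l}\le e^{-2k}.
\]
This proves (1). For (2), Lemma \ref{l-pos} and the positivity of $c_0,\dots,c_J$ give
\[
 \cN(\varphi(K)g)\le2\cdot2^{5J-l}\|g\|_2=2^{1-20k}\|g\|_2\le e^{-2k}\|g\|_2.\qedhere
\]
\end{proof}

\section{Cycles and birth and death chains}\label{s-ex}

\subsection{Rotations of cycles}

Let $K(i,i+1)=1$ on $\mathbb{Z}/2\ell\mathbb{Z}$, and let $\mu,\nu$ be the point masses at $0$ and $\ell$. Denote the density of Brownian motion on $\mathbb{R}/2\pi\mathbb{Z}$ at time $u$ by
\[
 \bar\gamma_u(x)=\sum_{j\in\mathbb{Z}}\gamma_u(x+2\pi j)=\frac1{2\pi}\Big(1+2\sum_{j\ge1}e^{-j^2u/2}\cos jx\Big).
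\]

\begin{proof}[Proof of the optimality in Theorem \ref{t-main}]
Put $u=\vartheta^{-1}(x)$, $t=u\ell^2/\pi^2$, $s=t^{1/4}$ and $n=\lceil(t+s\sqrt t)/(1-\delta)\rceil$. Then $\eta\ra0$ as $\ell\ra\infty$.

Adding an independent uniform variable on $(-\frac12,\frac12)$ to the position does not change total variation distances. By Lemma \ref{l-normal}, the number of moves plus this variable is, in total variation, within $o(1)$ of a normal variable. Its variance is $t$ for the semigroup and $(1+o(1))\delta t$ for the lazy walk. After rescaling by $\pi/\ell$, the laws of the two chains are therefore within $o(1)$ of translates of $\bar\gamma_u$ and $\bar\gamma_{\delta u}$.

By the reflection principle, $\bar\gamma_u(y)-\bar\gamma_u(y+\pi)$ is, for $|y|<\pi/2$, the density of Brownian motion killed on leaving $(-\pi/2,\pi/2)$. It changes sign under $y\mapsto y+\pi$. Hence
\[
 \frac12\int_{-\pi}^\pi|\bar\gamma_u(y)-\bar\gamma_u(y+\pi)|\,dy=\vartheta(u).
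\]
It follows that $\tv{\mu H_t-\nu H_t}\ra\vartheta(u)=x$ and $\tv{\mu K_\delta^n-\nu K_\delta^n}\ra\vartheta(\delta u)=\Psi_\delta(x)$.
\end{proof}

\begin{rem}\label{r-pi}
In the same example, $d^{(c)}(\mu,t)\ra\Theta(u)$ and $d^{(\delta)}(\mu,n)\ra\Theta(\delta u)$, where
\[
 \Theta(u)=\frac12\int_{-\pi}^\pi\Big|\bar\gamma_u(y)-\frac1{2\pi}\Big|\,dy\sim\frac2\pi e^{-u/2}\quad\text{as }u\ra\infty.
\]
These limits do not depend on the starting point. Thus $\Theta(\delta u)\sim(2/\pi)^{1-\delta}\Theta(u)^\delta$ as $u\ra\infty$, while (\ref{eq-theta}) gives $\Psi_\delta(x)\sim(4/\pi)^{1-\delta}x^\delta$ as $x\ra0$. For the distance to stationarity, the exponent $\delta$ is therefore optimal, and the constant is optimal within a factor $2^{1-\delta}$. We expect that $\Theta(\delta\,\Theta^{-1}(x))$ is the best function in this case, but we have no proof.
\end{rem}

\subsection{Birth and death chains}

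We now examine the error terms in Theorem \ref{t-main2}.

\emph{The Gaussian terms.} On $\{0,\dots,\ell\}$, consider the chain that steps up with probability $1-b$ and down with probability $b$, and stays put when a step would leave the interval. It is reversible. Let $\mu$ be the point mass at $0$. As $b\ra0$, the stationary distribution concentrates at $\ell$, and each distance converges to the probability that fewer than $\ell$ moves have been made.

Fix $\delta\in(0,1)$ and $s>0$, and let $m=s\sqrt n$. Write $\Gamma$ for the standard normal distribution function, and put
\[
 x=\frac{s+1}{1-\sqrt\delta},\qquad\ell=\Big\lceil(1-\delta)n+x\sqrt{\delta(1-\delta)n}\Big\rceil.
\]
Let $b\ra0$ and then $n\ra\infty$. The central limit theorem gives
\[
 d^{(\delta)}(\mu,n)-d^{(c)}\big(\mu,(1-\delta)(n-m)\big)\ra\Gamma(x)-\Gamma\big(x\sqrt\delta+s\sqrt{1-\delta}\big).
\]
Since $x\sqrt\delta+s=x-1\ge0$, the limit is at least
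\[
 \Gamma(x)-\Gamma(x-1)\ge\frac1{\sqrt{2\pi}}\exp\Big\{-\frac{(s+1)^2}{2(1-\sqrt\delta)^2}\Big\}.
\]
With $\ell=n+2$ instead, the same limits give $d^{(a)}(\mu,n)-d^{(c)}(\mu,n-m)\ra1-\Gamma(s)$. The other error terms vanish as $n\ra\infty$. So, in both (\ref{eq-lazy}) and (\ref{eq-ave}), the term $e^{-cs^2}$ cannot be replaced by a function of $s$ that decays faster than every Gaussian.

\emph{The term $e^{-c\delta n}$.} Let $K$ exchange two states and let $\mu$ be a point mass. Then $d^{(\delta)}(\mu,n)=\frac12|1-2\delta|^n$ and $d^{(c)}(\mu,t)=\frac12e^{-2t}$. For $\delta\le1/8$ and $m=n/2$,
\[
 d^{(\delta)}(\mu,n)-d^{(c)}\big(\mu,(1-\delta)(n-m)\big)\ge\tfrac12\big(e^{-4\delta n}-e^{-7n/8}\big)\ge\tfrac18e^{-4\delta n}.
\]
When $\delta$ is small and $n$ is large, this exceeds the Gaussian term.

\emph{The term $1/m$.} For each $0<\alpha\le1/2$, Hermon and Peres \cite[Remark 1.6 and Section 6]{HP17} construct finite reversible chains, indexed by $\ell$, for which
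\[
 \sup_\mu d^{(a)}(\mu,n)-\sup_\mu d^{(c)}(\mu,n-m)\ge\frac{c'}{m},\qquad m=\lceil\ell^{1/2+\alpha}\rceil,\quad n=4\ell+2m,
\]
with an absolute constant $c'>0$. In this range the Gaussian term in (\ref{eq-ave}) is $o(1/m)$, so their lower bound matches (\ref{eq-ave}).

\begin{thebibliography}{10}

\bibitem{AF}
D.~Aldous and J.~A. Fill.
\newblock {\em Reversible Markov chains and random walks on graphs}.
\newblock Unfinished monograph, 2002.

\bibitem{B37}
J.~Barta.
\newblock Sur la vibration fondamentale d'une membrane.
\newblock {\em C. R. Acad. Sci. Paris}, 204:472--473, 1937.

\bibitem{CK18}
G.-Y. Chen and T.~Kumagai.
\newblock Cutoffs for product chains.
\newblock {\em Stochastic Process. Appl.}, 128:3840--3879, 2018.

\bibitem{CS13}
G.-Y. Chen and L.~Saloff-Coste.
\newblock Comparison of cutoffs between lazy walks and {M}arkovian semigroups.
\newblock {\em J. Appl. Probab.}, 50:943--959, 2013. Numbering as in arXiv:1304.4587.

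\bibitem{CGS11}
L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao.
\newblock {\em Normal approximation by Stein's method}.
\newblock Springer, Heidelberg, 2011.

\bibitem{HP17}
J.~Hermon and Y.~Peres.
\newblock The power of averaging at two consecutive time steps: proof of a mixing conjecture by {A}ldous and {F}ill.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:2030--2042, 2017. Numbering as in arXiv:1508.04836.

\bibitem{HP18}
J.~Hermon and Y.~Peres.
\newblock On sensitivity of mixing times and cutoff.
\newblock {\em Electron. J. Probab.}, 23, 2018. arXiv:1610.04357.

\bibitem{K39}
A.~N. Kolmogorov.
\newblock On inequalities between the upper bounds of the successive derivatives of an arbitrary function on an infinite interval.
\newblock {\em Uchen. Zap. Moskov. Gos. Univ. Mat.}, 30:3--13, 1939.

\bibitem{MW79}
C.~A. Micchelli and R.~A. Willoughby.
\newblock On functions which preserve the class of {S}tieltjes matrices.
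\newblock {\em Linear Algebra Appl.}, 23:141--156, 1979.

\bibitem{P33}
G.~P\'olya.
\newblock Qualitatives \"uber {W}\"armeausgleich.
\newblock {\em Z. Angew. Math. Mech.}, 13:125--128, 1933.

\end{thebibliography}

\end{document}
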